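# A short proof of the Saito–Shibata decay theorem for the Stokes equations with surface tension and gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the well-posedness and decay theorem of Saito and Shibata for the linearized free-surface Stokes problem in a half space. The resolvent is written as a reflected whole-space solution plus a scalar multiple of one boundary mode. One kernel estimate then gives the whole $L_p$ theory, and one contour estimate gives all the low-frequency rates. The proof also improves both gradient estimates and covers the endpoint $(q,r)=(2,2)$.

## 1. Introduction

Let $N\ge2$, $x=(x',y)\in\mathbb R^N_+=\mathbb R^{N-1}\times(0,\infty)$, and $\nu=-e_N$. Put
$$D(u)=\nabla u+(\nabla u)^T,\qquad \mathbb S(u,\theta)=D(u)-\theta I,\qquad \mu=c_g-c_\sigma\Delta',$$
where $c_g,c_\sigma>0$. We study
$$
\begin{cases}
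\partial_tU-\operatorname{Div}\mathbb S(U,\Theta)=0,\quad \operatorname{div}U=0 & (y>0),\\
\partial_tH+U_N=0,\quad \mathbb S(U,\Theta)\nu+(\mu H)\nu=0 & (y=0),\\
(U,H)|_{t=0}=F=(f,d).
\end{cases}\tag{1.1}
$$

Velocities and pressures are defined on $\mathbb R^N_+$, and heights on $\mathbb R^{N-1}$. Let $\widehat W^1_p=\{\theta\in L_{p,\rm loc}:\nabla\theta\in L_p\}$, and let $\widehat W^1_{p,0}$ be its subspace with zero trace. Let $J_p\subset L_p^N$ be the annihilator of $\nabla\widehat W^1_{p',0}$. Set
$$X_p=J_p\times W_p^{2-1/p},\qquad X_p^2=L_p^N\times W_p^{2-1/p},\qquad X_r^0=L_r^N\times L_r.$$
We write $\mathcal E$ for harmonic extension, $\|\cdot\|_q$ for the norm of $L_q(\mathbb R^N_+)$, and
$$m=\frac{N-1}2\Big(\frac1r-\frac1q\Big)+\frac12\Big(\frac12-\frac1q\Big).$$

**Theorem.** Let $1<p<\infty$.

**(1)** For $t>0$ there are bounded operators $S(t),\Pi(t),T(t)$ from $X_p^2$ to $(W^2_p)^N$, $\widehat W^1_p$, $W_p^{3-1/p}$ respectively, with the following property. For $F\in X_p$, the triple $(U,\Theta,H)=(S(t)F,\Pi(t)F,T(t)F)$ is the unique solution of (1.1) such that
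$$
\begin{gathered}
U\in C^1((0,\infty),J_p)\cap C((0,\infty),W^2_p),\qquad \Theta\in C((0,\infty),\widehat W^1_p),\\
H\in C^1((0,\infty),W_p^{2-1/p})\cap C((0,\infty),W_p^{3-1/p}),
\end{gathered}
$$
and $(U,H)\to F$ in $X_p$ as $t\to0$.

**(2)** Suppressing the argument $t$, there is a decomposition
$$SF=S_0F+S_\infty F+Rf,\qquad \Pi F=\Pi_0F+\Pi_\infty F+Pf,\qquad TF=T_0F+T_\infty F$$
such that the following hold for $1\le r\le2\le q\le\infty$, $F\in X_r^0\cap X_p^2$ and $t\ge1$.

(a) The low-frequency parts satisfy
$$
\begin{aligned}
\|\nabla^jS_0F\|_q&\le Ct^{-m-j/2}\|F\|_{X_r^0}&&(j=0,1),\\
\|\nabla^2S_0F\|_q&\le Ct^{-m-\frac58-\frac3{8q}}\|F\|_{X_r^0},\\
\|(\partial_tS_0F,\nabla\Pi_0F)\|_q&\le Ct^{-m-1/4}\|F\|_{X_r^0},\\
\|\nabla^j\partial_t\mathcal ET_0F\|_q&\le Ct^{-m-j/2}\|F\|_{X_r^0}&&(j\ge0),\\
\|\nabla^{1+j}\mathcal ET_0F\|_q&\le Ct^{-m-1/4-j/2}\|F\|_{X_r^0}&&(j\ge0).
\end{aligned}
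$$

(b) For some $\delta>0$,
$$\|(\partial_tS_\infty F,\nabla\Pi_\infty F)\|_p+\|(S_\infty F,\partial_t\mathcal ET_\infty F,\nabla\mathcal ET_\infty F)\|_{W^2_p}\le Ce^{-\delta t}\|F\|_{X_p^2}.$$

(c) For $j=0,1,2$,
$$\|\nabla^jRf\|_p\le Ct^{-j/2}\|f\|_p,\qquad \|(\partial_tRf,\nabla Pf)\|_p\le Ct^{-1}\|f\|_p.$$

### Previous results

Saito and Shibata [1, Theorem 1.1] proved this theorem with two differences. They exclude $(q,r)=(2,2)$ in the estimates of $S_0F$ and $\partial_t\mathcal ET_0F$. For $\nabla^kS_0F$, $k=1,2$, they obtain the exponent $n+k/8$, where
$$n=\frac{N-1}2\Big(\frac1r-\frac1q\Big)+\min\Big\{\frac12\Big(\frac1r-\frac1q\Big),\frac18\Big(2-\frac1q\Big)\Big\}\le m+\frac3{8q}.$$
The exponents in (a) are larger than these by at least $3/16$ for $k=1$ and $3/8$ for $k=2$. Thus the Theorem contains theirs.

The proof in [1] takes semigroup generation, the stress-free resolvent estimate and several multiplier lemmas from earlier work, including [2, 3]. It expresses the velocity and pressure through twenty symbols and expands the roots of a quartic at low and high frequency. It then estimates nine types of kernel on each of four low-frequency contours, and ten types at high frequency.

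I know of no other proof. Saito [4] follows the same strategy for two fluids, and the nonlinear problem is treated in [5, 6]. Tice and Zbarsky [7] use an energy method at each frequency, but they treat finite depth and the $L_2$ energy.

### What is new

Apart from the stronger estimates, the contribution is the proof. It rests on three observations.

1. The solution differs from the *perfect-slip* solution by a multiple of a single mode. Green's identity gives the coefficient in terms of the same mode.
2. One kernel bound gives both well-posedness and high-frequency decay.
3. At low frequency, the determinant is comparable to a quadratic polynomial outside two small discs. This yields one inversion lemma for all of (a), without any root expansion or residue computation.

We first take $R$ to be a reflected heat flow and $P=0$. In [1], $(R,P)$ is the stress-free Stokes flow. Section 6 shows that the Theorem also holds for that choice.

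Several ingredients are borrowed. The mode and the form (2.6) of the determinant go back to Lamb [8, §349]; see also [9]. Reflection for the slip problem is standard [10], and so is the kernel argument (4.1) [3, 11]. The frequency splitting and the loops around the oscillatory poles come from [1]. Small circles around approximate poles appear in [4].

### Tools

Besides classical inequalities and the theorems of Cauchy and Liouville, we use only the following textbook facts. Here $\Sigma=\{|\arg\lambda|\le3\pi/4\}\cup\{0\}$ and $1<p<\infty$.

* **(F1)** Mikhlin's theorem: a symbol with $|\partial_\xi^\alpha k|\le C_\alpha|\xi|^{-|\alpha|}$ is an $L_p$ multiplier, with norm controlled by finitely many $C_\alpha$.
* **(F2)** The trace maps $W^j_p$ boundedly onto $W_p^{j-1/p}$ for $j\ge1$. The solution operator $\mathcal E_1$ of the Dirichlet problem for $1-\Delta$ is bounded from $W_p^{2-1/p}$ to $W^2_p$.
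* **(F3)** $C_c^\infty(\mathbb R^N_+)$ is dense in $\widehat W^1_{p,0}$ for the gradient norm. Hence $J_p=\{f\in L_p^N:\operatorname{div}f=0\}$.
* **(F4)** If an operator $\mathcal A$ on a reflexive space satisfies $\|(\lambda-\mathcal A)^{-1}\|\le C/|\lambda|$ on $\lambda_0+\Sigma$, then it is densely defined and generates an analytic $C_0$-semigroup. The semigroup is the inverse Laplace transform of the resolvent. Its orbits are the only classical solutions of $x'=\mathcal Ax$ on $(0,\infty)$ that are continuous at $0$.

We also use the elementary inequality
$$|z+w|\ge\tfrac38(|z|+|w|)\quad\text{if the angle between }z,w\in\mathbb C\text{ is at most }3\pi/4.\tag{1.2}$$
Constants $c>0$, and those implicit in $\lesssim$, do not depend on $\lambda,\xi,t$, the space variables or the data.

## 2. The resolvent formula

A hat denotes the Fourier transform in $x'$, with dual variable $\xi$. On transforms, $\nabla$ means $(i\xi,\partial_y)$. Put
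$$A=|\xi|,\qquad \langle A\rangle=(1+A^2)^{1/2},\qquad B=\sqrt{\lambda+A^2},\qquad \omega=\sqrt{A(c_g+c_\sigma A^2)},$$
with $\operatorname{Re}B>0$. The extensions $\mathcal E$ and $\mathcal E_1$ have symbols $e^{-Ay}$ and $e^{-\langle A\rangle y}$.

Fix any $A_0\in(0,1]$ so small that
$$2^{10}A^2\le\omega\qquad\text{for }A\le A_0.\tag{2.1}$$
Let $\varphi$ be smooth, equal to $1$ for $|\xi|\le1/3$ and to $0$ for $|\xi|\ge2/3$. Set $\varphi_0=\varphi(\xi/A_0)$ and $\varphi_\infty=1-\varphi_0$.

We compute with the class $\mathcal D$ of data for which $\hat f$ and $\hat d$ are smooth and compactly supported in $\{\xi\ne0,\ y>0\}$ and $\{\xi\neq0\}$ respectively. This class has the following approximation property.

**(D)** Every $F\in X_p^2$ is the limit in $X_p^2$ of some $F_k\in\mathcal D$. If also $F\in X_r^0$, $1\le r\le2$, we may require $\|F_k\|_{X_r^0}\lesssim\|F\|_{X_r^0}$.

To see this, first approximate by $C_c^\infty$ data in both norms. Then apply the multipliers $\varphi(\xi/k)-\varphi(k\xi)$. They are uniformly bounded on $L_r$, including $r=1$, and tend strongly to the identity on $X_p^2$.

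The resolvent problem is
$$
\begin{cases}
\lambda u-\operatorname{Div}\mathbb S(u,\theta)=f,\quad\operatorname{div}u=0&(y>0),\\
\lambda h+u_N=d,\quad \partial_yu'+\nabla'u_N=0,\quad\theta-2\partial_yu_N=\mu h&(y=0).
\end{cases}\tag{2.2}
$$
We call the left sides of the last two conditions the tangential and normal stress. Let $F\in\mathcal D$ and $\lambda\in\Sigma\setminus\{0\}$.

**The slip solution.** Extend $f$ to $f^*$ on $\mathbb R^N$, with tangential components even in $y$ and normal component odd. Put
$$\theta^s=\Delta^{-1}\operatorname{div}f^*,\qquad \mathbb Pf^*=f^*-\nabla\theta^s,\qquad u^s=(\lambda-\Delta)^{-1}\mathbb Pf^*.$$
This pair solves the first line of (2.2). By parity, $u^s_N$ and the tangential stress vanish at $y=0$. By (F1), $\mathbb P$ is bounded on $L_p$, and for $|\lambda|\ge1$,
$$|\lambda|\|u^s\|_p+\|u^s\|_{W^2_p}+\|\nabla\theta^s\|_p\lesssim\|f\|_p.\tag{2.3}$$

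**The boundary mode.** Define
$$\psi=e^{-Ay}+\frac{2A^2}\lambda\big(e^{-Ay}-e^{-By}\big),\qquad V=\Big(\frac{i\xi}{A^2}\partial_y\psi,\ \psi\Big),\qquad \varpi=\frac{\lambda+2A^2}Ae^{-Ay}.$$
Then $\nabla\cdot V=0$. Since $(B^2-\partial_y^2)\psi=A\varpi$, we also have $(B^2-\partial_y^2)V+\nabla\varpi=0$. Using $\lambda=B^2-A^2$, we find
$$\partial_y\psi=A(\beta-\psi),\qquad\psi(0)=1,\qquad\text{where }\ \beta=\frac{2A}{A+B}e^{-By}.\tag{2.4}$$
In particular, the singularity at $\lambda=0$ is removable. From (2.4), $\partial_y^2\psi(0)=-A^2$, so the tangential stress of the mode vanishes. Its normal stress is
$$\varpi(0)-2\partial_y\psi(0)=\frac ZA,\qquad Z:=\lambda+\frac{4A^2B}{A+B}.$$

**The coefficient.** Apply Green's identity on $y>0$ to $(\hat u^s,\hat\theta^s)$ at frequency $\xi$ and $(V,\varpi)$ at frequency $-\xi$. Both fields are solenoidal and have zero tangential stress, while $\hat u^s_N(0)=0$ and $V_N(0)=1$. Only one boundary term survives:
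$$\Phi:=\int_0^\infty V(-\xi,z)\cdot\hat f(\xi,z)\,dz=-\big(\hat\theta^s-2\partial_y\hat u^s_N\big)\big|_{y=0}.$$
Therefore $(\hat u,\hat\theta)=(\hat u^s,\hat\theta^s)+a(V,\varpi)$ and $\hat h$ solve (2.2) exactly when
$$\lambda\hat h+a=\hat d,\qquad Za-\omega^2\hat h=A\Phi.$$
The solution of this system is
$$\hat h=\frac{Z\hat d-A\Phi}L,\qquad a=\frac{\omega^2\hat d+\lambda A\Phi}L,\tag{2.5}$$
provided that the determinant
$$L=\lambda Z+\omega^2=(\lambda+2A^2)^2+\omega^2-4A^3B\tag{2.6}$$
does not vanish.

## 3. Symbol bounds

Put
$$\Omega_A=-\tfrac12A^2+\Sigma,\qquad b=(|\lambda|+A^2)^{1/2},\qquad\eta=1+|\lambda|+A.$$
For fixed $\xi\ne0$, the functions $V,\varpi,\Phi,Z,L$ are holomorphic in $\lambda$ near $\Omega_A$.

For a positive weight $w$, write $k\prec w$ if $|\partial_\xi^\alpha k|\le C_\alpha wA^{-|\alpha|}$ for every $\alpha$, uniformly in the range considered. The product and chain rules give three rules:

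* Such bounds can be added and multiplied.
* If $k\prec w$ and $|k|\gtrsim w$, then $k^{-1}\prec w^{-1}$ and $k^{1/2}\prec w^{1/2}$.
* If $k\prec w$ and $\operatorname{Re}k\gtrsim w$, then $e^{-ky}\prec e^{-cwy}$.

**Lemma 1.** For $\lambda\in\Omega_A$ we have $Z\prec b^2$, $|Z|\gtrsim b^2$, and
$$V\prec e^{-cAy},\quad\nabla V\prec Ae^{-cAy},\quad\nabla^2V\prec A^2e^{-cAy}+Abe^{-cby},\quad\nabla\varpi\prec b^2e^{-cAy}.$$

*Proof.* The number $B^2=(\lambda+A^2/2)+A^2/2$ lies in $\Sigma$, and $|B^2|\gtrsim b^2$ by (1.2). Hence $\operatorname{Re}B\gtrsim b$. The rules give
$$B\prec b,\qquad (A+B)^{-1}\prec b^{-1},\qquad Z\prec b^2,\qquad\partial_y^j\beta\prec Ab^{j-1}e^{-cby},$$
and also the bound for $\nabla\varpi$. By (2.4) and $A\le b$,
$$\psi=e^{-Ay}+A\int_0^ye^{-A(y-z)}\beta(z)\,dz\prec e^{-cAy}.$$
Then (2.4) gives $\partial_y^j\psi\prec A^je^{-cAy}$ for $j=1,2$. Since $V=(i\xi A^{-1}(\beta-\psi),\psi)$, the bounds on $V$ follow.

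For the lower bound on $Z$, we may assume $\operatorname{Im}\lambda\ge0$ by conjugation. Let $\zeta=B/A$. As $\zeta^2\in\frac12+\Sigma$, we have $|\zeta|^2\ge2^{-3/2}$ and $0\le\arg\zeta\le3\pi/8$. Thus $\operatorname{Re}\zeta>1/5$. Now
$$Z=\Big(\lambda+\frac{A^2}2\Big)+A^2\Big(\frac72-\frac4{1+\zeta}\Big).$$
The last bracket has real part at least $1/6$ and nonnegative imaginary part. Both summands therefore have argument in $[0,3\pi/4]$, and (1.2) gives $|Z|\gtrsim b^2$. ∎

**Lemma 2.** There are $\lambda_0\ge2$ and $0<\delta\le A_0^2/18$ such that $|L|\gtrsim b^2\eta$ in each of the regions

* (I) $\lambda\in\lambda_0+\Sigma$ and $A>0$;
* (II) $\lambda\in\Lambda:=(\lambda_0+\Sigma)\cup\{\operatorname{Re}\lambda\ge-\delta\}$ and $A\ge A_0/3$.

*Proof.* In both regions $\lambda\in\Omega_A$ and $\lambda+1\in\Sigma$. We consider only such points. By Lemma 1, it suffices to show that $L/Z=\lambda+\omega^2/Z$ has modulus $\gtrsim\eta$.

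Suppose first that $|\lambda|+A\ge R_1\ge2$. Then $b\gtrsim\langle A\rangle$, so $|\omega^2/Z|\le KA$ with $K$ independent of $R_1$. If $|\lambda|\ge2KA$, then $|L/Z|\ge|\lambda|/2\gtrsim\eta$. If $|\lambda|<2KA$, then as $R_1\to\infty$ we have uniformly $A\to\infty$, $B/A\to1$ and $Z/A^2\to2$. Hence
$$L/Z=(\lambda+1)+\tfrac12c_\sigma A+o(A).$$
By (1.2), this has modulus $\gtrsim\eta$ once $R_1$ is large. Fix such an $R_1$ and take $\lambda_0=2R_1$. This settles (I), and all of (II) outside a compact set.

If $\operatorname{Re}\lambda\ge0$, then $\operatorname{Re}Z>0$, because $\operatorname{Re}(1+A/B)>0$. So $\operatorname{Re}(\lambda+\omega^2/Z)>0$. By compactness, $|L/Z|$ is bounded below on $\{A_0/3\le A\le R_1,\ |\lambda|\le R_1,\ \operatorname{Re}\lambda\ge-\delta\}$ for small $\delta$. ∎

## 4. The $L_p$ theory

By (F1) in $x'$ and Hilbert's integral inequality in $y$,
$$k(\xi,y,z)\prec\frac1{y+z}\quad\Longrightarrow\quad\Big\|\mathcal F_\xi^{-1}\int_0^\infty k\,\hat g(\xi,z)\,dz\Big\|_p\lesssim\|g\|_p.\tag{4.1}$$
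The weights $Ae^{-cA(y+z)}$ and $\langle A\rangle e^{-c\langle A\rangle(y+z)}$ are both $\lesssim1/(y+z)$.

**Lemma 3.** Let either $\chi=1$ and $\lambda\in\lambda_0+\Sigma$, or $\chi=\varphi_\infty$ and $\lambda\in\Lambda$. For $F\in\mathcal D$, define $(\hat v,\hat\pi,\hat h_\chi)=\chi\,(aV,a\varpi,\hat h)$ by (2.5). Then
$$|\lambda|\|v\|_p+\|v\|_{W_p^2}+\|\nabla\pi\|_p+|\lambda|\|\mathcal E_1h_\chi\|_{W^2_p}+\|\mathcal E_1h_\chi\|_{W^3_p}\lesssim\|F\|_{X_p^2}.$$
In the second case, $\mathcal E_1$ may be replaced by $\mathcal E$.

*Proof.* In regions (I) and (II) we have $\langle A\rangle\lesssim b$, $\chi\prec1$ and $\omega^2\prec A\langle A\rangle^2$. Hence $L\prec b^2\eta$, and Lemma 2 gives $L^{-1}\prec b^{-2}\eta^{-1}$.

Put $g=2(1-\Delta')\mathcal E_1d$. Then $\|g\|_p\lesssim\|d\|_{W_p^{2-1/p}}$ by (F2), and
$$\hat d=\int_0^\infty\langle A\rangle^{-1}e^{-\langle A\rangle z}\hat g(\xi,z)\,dz.$$
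So $a$ and $\hat h$ are the integrals of $(\hat g,\hat f)$ against the kernels
$$
\begin{aligned}
k_a&=\frac1L\Big(\frac{\omega^2}{\langle A\rangle}e^{-\langle A\rangle z},\ \lambda AV(-\xi,z)\Big)\prec\frac{Ae^{-cAz}}{b^2},\\
k_h&=\frac1L\Big(\frac Z{\langle A\rangle}e^{-\langle A\rangle z},\ -AV(-\xi,z)\Big)\prec\frac{\langle A\rangle e^{-c\langle A\rangle z}+Ae^{-cAz}}{\eta\langle A\rangle^2}.
\end{aligned}
$$

To estimate $v$ and $\pi$, multiply $k_a$ by $\lambda V$, by $\nabla^jV$ with $j\le2$, or by $\nabla\varpi$. By Lemma 1, each of these factors is $\prec b^2e^{-cAy}$.

To estimate $\mathcal E_1h_\chi$, multiply $k_h$ by $\lambda\nabla^je^{-\langle A\rangle y}$ with $j\le2$, or by $\nabla^je^{-\langle A\rangle y}$ with $j\le3$. Each of these factors is $\prec\eta\langle A\rangle^2e^{-c\langle A\rangle y}$. In (II) the same is true with $e^{-Ay}$ in place of $e^{-\langle A\rangle y}$, since $A\gtrsim\langle A\rangle$ there.

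In every case (4.1) applies. ∎

### Proof of part (1)

Let $\lambda\in\lambda_0+\Sigma$. By (2.3), Lemma 3, (F2) and (D), problem (2.2) has a solution for every $F\in X_p^2$, and
$$|\lambda|\|(u,h)\|_{X_p^2}+\|u\|_{W^2_p}+\|\nabla\theta\|_p+\|h\|_{W_p^{3-1/p}}\lesssim\|F\|_{X_p^2}.\tag{4.2}$$
The trace $\theta|_{y=0}=\mu h+2\partial_yu_N$ is controlled in $W_p^{1-1/p}$, so no additive constant is lost in the limit. The solution is continuous in $\lambda$, because this is clear for $F\in\mathcal D$ and (4.2) is uniform.

Uniqueness in these spaces follows by duality. Let $(u,\theta,h)$ have zero data, and let $(\tilde u,\tilde\theta,\tilde h)$ be a solution for the exponent $p'$ with arbitrary data $(\tilde f,0)$. By (F2), $\theta\in W^1_p+\widehat W^1_{p,0}$, and the gradient of the second summand annihilates $\tilde u\in J_{p'}$. The analogous statement holds for $\tilde\theta$. We may therefore test each equation with the other velocity and integrate by parts:
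$$0=\lambda\int u\cdot\tilde u+\frac12\int D(u):D(\tilde u)+\lambda\int_{y=0}(\mu h)\tilde h=\int\tilde f\cdot u.$$
Thus $u=0$, and then (2.2) gives $h=0$ and $\theta=0$.

With the contour oriented upwards, write
$$\mathcal L^{-1}[M](t)=\frac1{2\pi i}\int_{\partial(\lambda_0+\Sigma)}e^{\lambda t}M(\lambda)\,d\lambda,\qquad(SF,\Pi F,TF)=\mathcal L^{-1}[(u,\theta,h)].$$
By (4.2) these operators are bounded as asserted. The triple is smooth in $t>0$ with values in $(W_p^2\cap J_p)\times\widehat W^1_p\times W_p^{3-1/p}$. It satisfies the first two lines of (1.1), since $\mathcal L^{-1}[1]=0$.

It remains to check the initial condition and uniqueness for (1.1). On $X_p$ define
$$\mathcal A(u,h)=(\operatorname{Div}\mathbb S(u,\theta),\,-u_N|_{y=0}).$$
Its domain consists of those $(u,h)\in(W^2_p\cap J_p)\times W_p^{3-1/p}$ for which some $\theta\in\widehat W^1_p$ satisfies the stress conditions in (2.2) and $\operatorname{Div}\mathbb S(u,\theta)\in J_p$. This $\theta$ is unique: the difference of two choices is harmonic and lies in $\widehat W^1_{p,0}$, so it vanishes by odd reflection and Liouville's theorem.

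For $F\in X_p$, problem (2.2) is exactly $(\lambda-\mathcal A)(u,h)=F$. Since $X_p$ is reflexive, (4.2) and (F4) complete the proof. ∎

### The decomposition, and proof of (b) and (c)

Put
$$R(t)f=\mathcal L^{-1}[u^s]=e^{t\Delta}\mathbb Pf^*\big|_{y>0},\qquad P(t)f=0.$$
Then (c) follows from Young's inequality for the heat kernel.

For $i\in\{0,\infty\}$, define $(S_iF,\Pi_iF,T_iF)$ by applying the tangential multiplier $\varphi_i$ to $(SF-Rf,\Pi F-Pf,TF)$. Since $\theta^s$ does not depend on $\lambda$, we have $\mathcal L^{-1}[\theta^s]=0$. Hence, for $F\in\mathcal D$,
$$(\widehat{S_iF},\widehat{\Pi_iF},\widehat{T_iF})=\varphi_i\,\mathcal L^{-1}[(aV,a\varpi,\hat h)].\tag{4.3}$$

It suffices to prove (a) and (b) for $F\in\mathcal D$. Indeed, along the approximations in (D), every quantity to be estimated converges in distributions, by (4.2). The norms on the left sides are lower semicontinuous under this convergence.

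For $i=\infty$, Lemma 2 allows us to move the contour in (4.3) to $\partial\Lambda$. There $\operatorname{Re}\lambda\le-\delta$, so for $t\ge1$,
$$\int_{\partial\Lambda}|e^{\lambda t}|\,|d\lambda|\le e^{-\delta(t-1)}\int_{\partial\Lambda}|e^\lambda|\,|d\lambda|\lesssim e^{-\delta t}.$$
Since $\partial_t$ corresponds to multiplication by $\lambda$, Lemma 3 gives (b). ∎

## 5. Low frequencies

In this section $0<A\le A_0$, so $\omega$ is comparable to $A^{1/2}$. Put
$$\tau=|\lambda|+\omega,\qquad\kappa=\max(\omega,1/t).$$
By (2.1), $b^2\le\tau$.

**Lemma 4.** Let $0\le s\le1$. Let $M$ be a Banach-space-valued function, holomorphic near $\Omega_A$, with $\|M(\lambda)\|\le\tau^{1+s}$ on $\Omega_A$. Then
$$\|\mathcal L^{-1}[M/L](t)\|\lesssim\kappa^se^{-A^2t/2}\qquad(t>0).$$

*Proof.* Let $\lambda_\pm=-2A^2\pm i\omega$ and $Q=(\lambda-\lambda_+)(\lambda-\lambda_-)$. By (2.6), $L=Q-4A^3B$.

The larger factor of $Q$ has modulus at least $\max(|\lambda+2A^2|,\omega)\ge\tau/4$. So $|Q|\ge A^2\tau/4$ outside the discs $\mathbb D_\pm=\{|\lambda-\lambda_\pm|<A^2\}$. On the other hand, (2.1) gives
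$$|4A^3B|\le4A^3\tau^{1/2}\le4A^3\omega^{-1/2}\tau\le A^2\tau/8.$$
Therefore
$$|L|\ge|Q|/2\ge A^2\tau/8\qquad\text{on }\Omega_A\setminus(\mathbb D_+\cup\mathbb D_-).\tag{5.1}$$

We move the contour to the rays $\lambda=\gamma+\rho e^{\pm3\pi i/4}$, $\rho\ge0$, choosing the vertex $\gamma$ as follows.

* If $\omega t<1$, take $\gamma=4/t$. On $\gamma+\Sigma$ we have $|\lambda|\ge\gamma/\sqrt2\ge2|\lambda_\pm|$. This sector misses both discs, and $|L|\ge|\lambda|^2/8$ on it. No pole is crossed. Note also that $A^2t\le1$.
* If $\omega t\ge1$, take $\gamma=-A^2/2$. By (1.2), on the rays both factors of $Q$ have modulus at least $\frac38(\rho+\omega)-2A^2\ge\frac14(\rho+\omega)$. The discs lie inside $\Omega_A$, and Cauchy's theorem adds the integrals over the two circles $\partial\mathbb D_\pm$.

In both cases, on the rays,
$$\tau\lesssim\rho+\kappa,\qquad|L|\gtrsim(\rho+\kappa)^2,\qquad|e^{\lambda t}|\lesssim e^{-A^2t/2}e^{-\rho/(2\kappa)},$$
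where the last bound uses $t\ge1/\kappa$. The rays therefore contribute at most a constant times
$$e^{-A^2t/2}\int_0^\infty e^{-\rho/(2\kappa)}(\rho+\kappa)^{s-1}\,d\rho\lesssim\kappa^se^{-A^2t/2}.$$

Each circle has length $2\pi A^2$. On it, $\operatorname{Re}\lambda\le-A^2$, and $\|M/L\|\lesssim\omega^s/A^2$ by (5.1). So the circles contribute $\lesssim\omega^se^{-A^2t}$. ∎

### Proof of (a)

Write $|\cdot|_q$ for the norm of $L_q(0,\infty)$, and put
$$G(\xi)=|\hat d(\xi)|+|\hat f(\xi,\cdot)|_r.$$
By Lemma 1, Hölder's inequality and $r\le2$, we have $|A\Phi|\lesssim A^{1/r}G\lesssim\omega G$. Hence the numerators in (2.5) satisfy, on $\Omega_A$,
$$|Z\hat d-A\Phi|\lesssim\tau G,\qquad|\omega^2\hat d+\lambda A\Phi|\lesssim A^{1/2}\tau G.\tag{5.2}$$
Lemma 1 also gives
$$|\nabla^jV|_q\lesssim A^{j-1/q}\ \ (j=0,1),\qquad|\nabla^2V|_q\lesssim A\tau^{(1-1/q)/2},\qquad|(\lambda V,\nabla\varpi)|_q\lesssim A^{-1/q}\tau.\tag{5.3}$$
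For the height we use $|\nabla^je^{-Ay}|_q\lesssim A^{j-1/q}$ and $\partial_t\mathcal L^{-1}[\hat h]=-\mathcal L^{-1}[a]$.

Apply Lemma 4 to (4.3), with values in $L_q(0,\infty)$. For each quantity $W$ in (a), we obtain
$$|\hat W(\xi,\cdot,t)|_q\lesssim A^\alpha\kappa^se^{-A^2t/2}G(\xi),$$
with the following nonnegative exponents.

| $W$ | $\alpha$ | $s$ |
|---|---|---|
| $\nabla^jS_0F$ $(j=0,1)$ and $\nabla^j\partial_t\mathcal ET_0F$ $(j\ge0)$ | $j+\frac12-\frac1q$ | $0$ |
| $\nabla^2S_0F$ | $\frac32$ | $\frac12(1-\frac1q)$ |
| $\partial_tS_0F$ and $\nabla\Pi_0F$ | $\frac12-\frac1q$ | $1$ |
| $\nabla^{1+j}\mathcal ET_0F$ $(j\ge0)$ | $j+1-\frac1q$ | $0$ |

For $t\ge1$ we have $\kappa\lesssim t^{-1/4}(1+A^2t)^{1/4}$, and so
$$A^\alpha\kappa^se^{-A^2t/2}\lesssim t^{-\alpha/2-s/4}e^{-A^2t/4}.$$

Since $q'\le q$ and $r\le r'$, the Hausdorff–Young inequality in $x'$ and Minkowski's integral inequality give
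$$\|W\|_q\lesssim\big\||\hat W|_q\big\|_{L_{q'}(d\xi)},\qquad\|G\|_{L_{r'}(d\xi)}\lesssim\|F\|_{X_r^0}.$$
Apply Hölder's inequality in $\xi$ with $1/\ell=1/q'-1/r'=1/r-1/q$:
$$\|W\|_q\lesssim t^{-\frac\alpha2-\frac s4}\big\|e^{-A^2t/4}\big\|_{L_\ell(d\xi)}\|F\|_{X_r^0}\lesssim t^{-\frac{N-1}2(\frac1r-\frac1q)-\frac\alpha2-\frac s4}\|F\|_{X_r^0}.$$
The four rows of the table give the exponents
$$m+\frac j2,\qquad m+\frac58+\frac3{8q},\qquad m+\frac14,\qquad m+\frac14+\frac j2.$$
This proves (a) and completes the proof of the Theorem. ∎

The improved gradient rates come from the factor $2A/(A+B)$ in (2.4). It compensates for the factor $B$ produced by the first normal derivative of the boundary layer $e^{-By}$.

## 6. The decomposition used by Saito and Shibata

**Proposition.** Part (2) remains true if $(R,P)$ is the Stokes flow with boundary condition $\mathbb S\nu=0$, and $S_i,\Pi_i,T_i$ are defined from it as in Section 4.

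*Proof.* By Section 2, the stress-free resolvent solution is $(\hat u^s,\hat\theta^s)+(\hat v^0,\hat\pi^0)$, where
$$(\hat v^0,\hat\pi^0)=a^0(V,\varpi),\qquad a^0=A\Phi/Z.$$
The new decomposition adds $\mathcal L^{-1}[(v^0,\pi^0)]$ to $(Rf,Pf)$ and replaces $a$ by $a-a^0$ in (4.3). We check the three groups of estimates for this extra term.

For $\lambda\in\Omega_A$, Lemma 1 shows that the kernel of $a^0$ satisfies
$$AV(-\xi,z)/Z\prec b^{-2}Ae^{-cAz}.$$
This is the bound used for $k_a$, so the proof of (b) is unchanged.

By Lemma 1 and (4.1), the same bound gives
$$|\lambda|^{1-j/2}\|\nabla^jv^0\|_p+\|\nabla\pi^0\|_p\lesssim\|f\|_p\qquad(\lambda\in\Sigma\setminus\{0\},\ j=0,1,2).$$
Integrating over $\partial(1/t+\Sigma)$ yields (c).

For (a), let $M$ be holomorphic near $\Omega_A$ with $\|M\|\le\tau^s$ on $\Omega_A$. Since $Z\ne0$ there, we may use the rays with vertex $1/t-A^2/2$. On them, $|Z|\gtrsim\rho+1/t$ and $\tau\lesssim\kappa(1+\rho t)$. Hence
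$$\|\mathcal L^{-1}[M/Z](t)\|\lesssim\kappa^se^{-A^2t/2}\int_0^\infty e^{-\rho t/2}(1+\rho t)^{s-1}\,t\,d\rho\lesssim\kappa^se^{-A^2t/2}.$$
Together with $|A\Phi|\lesssim A^{1/2}G$ and (5.3), this gives the same velocity and pressure entries in the table. The rest of Section 5 applies unchanged. ∎
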